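# Photon-Dark Photon Conversion with Coalescing Level Crossings to All Orders in the Mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant conversion between photons and dark photons departs from the Landau-Zener formula when level crossings merge at an extremum of the in-medium photon mass. The Airy-function formula used in this regime applies to two nearby crossings at leading order in the kinetic mixing $\epsilon$. We derive a formula for any analytic profile that holds for any number of crossings, at any separation, and to all orders in $\epsilon$. The propagator factorizes into one universal block for each cluster of crossings. If at most $N$ crossings coalesce, the error in the amplitude is at most $C\epsilon(1+\mu)^{-1/(N+1)}$, where $\mu$ is the vacuum oscillation phase across the profile and $C$ is independent of $\epsilon$, $\mu$ and the mass. At large $\mu$ the error is thus below the vacuum oscillation amplitude, even when the conversion probability is of order one. Small shifts of the block parameters reduce it to $\mathcal O(\epsilon\mu^{-M})$ for any $M$.

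## I. INTRODUCTION

A dark photon (DP) $A'$ of mass $m_{A'}$ can couple to the Standard Model photon through kinetic mixing [1],

$$
\mathcal L\supset-\tfrac14F'_{\mu\nu}F'^{\mu\nu}+\tfrac{\epsilon}{2}F'_{\mu\nu}F^{\mu\nu}+\tfrac12m_{A'}^2A'_\mu A'^\mu . \tag{1}
$$

Conversion is resonant wherever the in-medium photon mass $m_{\rm eff}$ equals $m_{A'}$. Several leading limits on $\epsilon$ rely on such level crossings [2, 3], and treat each one with the Landau-Zener (LZ) formula [4].

Brahma, Berlin and Schutz [5] showed that this treatment fails near a critical mass $m_c$, where two crossings merge at an extremum of $m_{\rm eff}$. Their Eq. (21) is an Airy-function approximation for two nearby crossings, at order $\epsilon^2$. It has since been applied to M87 and the Crab Nebula [6]. Related failures of the LZ formula occur for axions [7, 8].

Three lines of work go further.

- At order $\epsilon^2$ the problem is an oscillatory integral, and uniform expansions exist for any number of coalescing saddle points [9, 10]. They do not extend to large conversion probabilities.
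- An exactly parabolic profile has been studied at arbitrary coupling [11, 12]. The practical Zhu-Nakamura formulas contain empirical modifications and have no error bound [12].
- For general profiles, rigorous results at arbitrary coupling cover isolated simple crossings [13]. Crossings of a fixed higher order $N$ have been treated when the coupling is very weak or very strong [14, 15]. The closest work is that of Higuchi and Watanabe [15], who note that the regime in between, $\epsilon\sim\mu^{-N/(N+1)}$ in our notation, had not been treated for $N\ge2$.

In this work we obtain one formula, Eq. (15), that covers weak, intermediate and strong coupling, and remains valid while crossings merge and disappear. Its error is proportional to $\epsilon$, so it is also useful at the very small probabilities relevant to DP searches. Eq. (16) extends it to every order in $1/\mu$. The method is a comparison-equation argument in the tradition of Ref. [16]. The new step is an exact, nonlinear version of the change of variables and polynomial division of Ref. [9], which stays regular as $\epsilon\to0$. We assume an analytic profile, whereas the weak-coupling results of Ref. [15] need only a smooth one.

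Section II contains the derivation. Section III treats the toy potential of Ref. [5], with an explicit error constant and the $\mathcal O(\epsilon^4)$ term of the probability. Section IV discusses astrophysical profiles, and Section V concludes.

## II. OSCILLATION FORMALISM TO ALL ORDERS IN THE MIXING

### A. The two-state equation

The fields $A_a=\sqrt{1-\epsilon^2}\,A$ and $A_s=A'-\epsilon A$ have exactly canonical kinetic terms. With $\chi=\epsilon/\sqrt{1-\epsilon^2}$, their mass matrix is

$$
\mathcal M^2=\begin{pmatrix}m_{\rm eff}^2+\chi^2m_{A'}^2&\chi m_{A'}^2\\ \chi m_{A'}^2&m_{A'}^2\end{pmatrix}. \tag{2}
$$

As in Refs. [5, 17], we consider coherent, relativistic transverse modes without absorption. Their Hamiltonian is $-\mathcal M^2/2\omega$, up to a multiple of the identity. Define

$$
m^2=(1-\chi^2)m_{A'}^2,\qquad g=\frac{2\chi}{1-\chi^2}\simeq2\epsilon,\qquad D=1-\frac{m_{\rm eff}^2}{m^2}.
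$$

We introduce a dimensionless coordinate by $\mu\,dx=m^2dz/2\omega(z)$. For constant $\omega$ and a profile of scale $L$, this means $x=z/L$ and $\mu=m^2L/2\omega$. Dropping the trace and reversing the sign of $A_s$ gives

$$
i\,\partial_x\psi=\frac\mu2\big[D(x;\lambda)\,\sigma_3+g\,\sigma_1\big]\psi ,\qquad x_i\le x\le x_f . \tag{3}
$$

Here $\lambda$ collects the mass and any other parameters of the profile. Level crossings are the zeros of $D$. If $U$ is the propagator from $x_i$ to $x_f$, the conversion probability is $P=|U_{12}|^2$. All errors below are measured against the exact solution of Eq. (3), in the operator norm.

### B. An error bound without oscillatory integrals

Write $D+ig=Ee^{i\theta}$ with $E>0$, and define

$$
\varphi=\int_{x_i}^xE\,dx',\qquad R(\theta)=e^{-i\theta\sigma_2/2},\qquad Z(\beta)=e^{-i\beta\sigma_3/2},\qquad F=R(\theta)Z(\mu\varphi). \tag{4}
$$

We use $\varphi$ as the clock, and a dot denotes $d/d\varphi$. Setting $\psi=R(\theta)V$ turns Eq. (3) into

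$$
i\dot V=\tfrac12\big(\mu\sigma_3-\dot\theta\,\sigma_2\big)V . \tag{5}
$$

Let $S[\theta]$ be the propagator for $Z(\mu\varphi)^\dagger V$ over a given interval. It equals $1$ if $\theta$ is constant. Over the whole path, $U=F(x_f)S[\theta]F(x_i)^\dagger$.

Consider two angle functions $\theta_{1,2}(\varphi)$ with difference $\alpha=\theta_1-\theta_2$. Let $V_{1,2}$ be unitary solutions of Eq. (5) that agree initially. Then

$$
\frac{d}{d\varphi}(V_1^\dagger V_2)=-\frac{i\dot\alpha}{2}V_1^\dagger\sigma_2V_2,\qquad
\frac{d}{d\varphi}(V_1^\dagger\sigma_1V_2)=-V_1^\dagger\Big[\mu\sigma_2+\frac{\dot\theta_1+\dot\theta_2}{2}\sigma_3\Big]V_2 . \tag{6}
$$

Since $\|S[\theta_1]-S[\theta_2]\|=\|V_1^\dagger V_2-1\|$, the first identity gives

$$
\|S[\theta_1]-S[\theta_2]\|\le\frac12\int|\dot\alpha|\,d\varphi . \tag{7}
$$

Alternatively, we can eliminate $V_1^\dagger\sigma_2V_2$ with the second identity and integrate by parts, as in the usual proof of the adiabatic theorem [18]:

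$$
\|S[\theta_1]-S[\theta_2]\|\le\frac1{2\mu}\Big[|\dot\alpha|_{\rm start}+|\dot\alpha|_{\rm end}+\int\Big(|\ddot\alpha|+\tfrac12|\dot\alpha||\dot\theta_1+\dot\theta_2|\Big)d\varphi\Big]. \tag{8}
$$

By unitarity, the errors from successive intervals at most add, so either bound may be used on each interval. The task is now to find a simple model whose angle follows the true angle to within $\mathcal O(g)$, on exactly the same clock.

### C. Reduction of a cluster of crossings to a polynomial model

Let $D$ be real analytic in $(x,\lambda)$. Suppose that $D(\cdot\,;\lambda_0)$ has a zero of order $n$ at $x_0$, and let $s=\pm1$ be the sign of its $n$-th derivative there. For nearby $\lambda$ this zero splits into a cluster of $n$ real or complex crossings.

We look for a coordinate $x=X(u)$, a function $r(u)$, and real polynomials

$$
p(u)=su^n+\sum_{k=0}^{n-2}p_ku^k,\qquad q(u)=\sum_{k=0}^{n-1}q_ku^k,
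$$

such that

$$
\big[D(X;\lambda)+ig\big]X'=e^{i\alpha}\,(p+igq),\qquad \alpha=\arcsin(gr). \tag{9}
$$

The modulus of Eq. (9) says that the true and model clocks agree. It is a normal form for a quadratic differential, of the kind studied in Ref. [19]. The phase of Eq. (9) says that the two angles differ by $\alpha=\mathcal O(g)$.

With $c=\sqrt{1-g^2r^2}$, the real part of Eq. (9) and its imaginary part divided by $g$ are

$$
D(X;\lambda)X'-cp+g^2rq=0,\qquad X'-cq-pr=0 . \tag{10}
$$

We abbreviate these as $G(v;\lambda,g^2)=0$ with $v=(X,r,p,q)$. They are regular at $g=0$, which lets us use the implicit function theorem.

At $(\lambda,g^2)=(\lambda_0,0)$ there is a solution $\bar v$. Take $\bar p=su^n$ and define $\bar X$ by

$$
\int_{x_0}^{\bar X(u)}D(x;\lambda_0)\,dx=\frac{s\,u^{n+1}}{n+1},\qquad \bar X'(0)>0 .
$$

Taking the $(n+1)$-th root shows that $\bar X$ is analytic. Let $T_k$ denote the Taylor polynomial of degree $k$ at $u=0$, with $T_{-1}=0$. Then $\bar q=T_{n-1}\bar X'$ and $\bar r=(\bar X'-\bar q)/\bar p$.

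Choose $\rho$ so small that, on a neighborhood of the disc $|u|\le2\rho$, the function $\bar X$ is holomorphic with values in the domain of holomorphy of $D$, and neither $\bar X'$ nor $\bar q$ vanishes. Let $\mathcal B$ be the Banach algebra of bounded holomorphic functions on $|u|<2\rho$. We take $r\in\mathcal B$ and $X'\in\mathcal B$, with norm $|X(0)|+\|X'\|$ on $X$. Near $(\bar v;\lambda_0,0)$, $G$ is then an analytic map into $\mathcal B\times\mathcal B$.

Let $\mathsf L$ be its derivative with respect to $v$ at that point. The equation $\mathsf L\,\delta v=(f_1,f_2)$ reads

$$
(w\,\delta X)'-\delta p=f_1,\qquad \delta X'-\delta q-\bar p\,\delta r-\bar r\,\delta p=f_2, \tag{11}
$$

where $w=D(\bar X;\lambda_0)=su^n/\bar X'$. The function $w\,\delta X$ vanishes to order $n$ at the origin, while $\deg\delta p\le n-2$ and $\deg\delta q\le n-1$. Eq. (11) therefore has the unique solution

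$$
\delta p=-T_{n-2}f_1,\qquad \delta X=\frac1w\int_0^u(f_1+\delta p)\,du',\qquad \delta q=T_{n-1}f_3,\qquad \delta r=\frac{f_3-\delta q}{\bar p}, \tag{12}
$$

with $f_3=\delta X'-\bar r\,\delta p-f_2$. Both quotients are holomorphic at $u=0$. Near the edge of the disc, $1/w$, its derivative and $1/\bar p$ are bounded. The maximum principle then bounds $\delta X$, $\delta X'$ and $\delta r$ by a constant times $\|f_1\|+\|f_2\|$.

Thus $\mathsf L$ has a bounded inverse. By the analytic implicit function theorem, **Eq. (9) has a unique solution near $\bar v$, and it is analytic in $(\lambda,g^2)$ near $(\lambda_0,0)$.** The solution does not depend on $\mu$. For real parameters it is real on the real axis, because its reflection in that axis is also a solution. It can be computed by iterating $v\mapsto v-\mathsf L^{-1}G(v)$, which converges geometrically.

### D. Conversion with any number of crossings

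Assume that $D(\cdot\,;\lambda_0)$ does not vanish at $x_i$ or $x_f$. It then has finitely many zeros $x_1<\dots<x_J$, of orders $n_j\le N$. We apply Section II C to each, with $\rho$ small enough that the neighborhoods are disjoint and lie inside the path.

We restrict to $g\le g_0$ and to $\lambda$ near $\lambda_0$, so that all roots of $p_j$ lie in $|u|\le\rho/2$, and $X_j'$ and $q_j$ are positive and bounded away from zero on $[-\rho,\rho]$. From now on, $C$ denotes constants independent of $\lambda$, $g$ and $\mu$.

To cluster $j$ we attach the model

$$
i\,\partial_u\psi=\frac\mu2\big[p_j(u)\sigma_3+g\,q_j(u)\sigma_1\big]\psi,\qquad -\infty<u<\infty . \tag{13}
$$

Its angle and clock are defined by

$$
p_j+igq_j=\hat Ee^{i\hat\theta},\qquad \hat\varphi=\varphi_j+\int_0^u\hat E\,du',\qquad \varphi_j=\varphi(X_j(0)). \tag{14}
$$

The *block* $\hat S_j$ is $S[\hat\theta]$ over the whole line. It depends on the profile only through the $2n_j$ real numbers in $(p_j,q_j,\varphi_j)$. The difference between $S[\theta]$ and $\hat S_J\cdots\hat S_1$ has three sources, which we bound in turn.

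*Between clusters.* Outside the intervals $X_j([-\rho,\rho])$, $|D|$ is bounded away from zero. Since $\partial_x\theta=-g\,\partial_xD/E^2$, both $\dot\theta$ and $\ddot\theta$ are $\mathcal O(g)$. Eqs. (7) and (8), with $\theta_2$ constant, give $\|S-1\|\le Cg/(1+\mu)$.

*Tails of the model.* For $|u|\ge\rho$ we have $\hat E\ge|p|\ge(|u|/2)^n$. Also $\hat\theta'=g(pq'-qp')/\hat E^2$, and the polynomial in the numerator has degree at most $2n-2$. Hence

$$
\hat\theta'=\mathcal O(g|u|^{-2}),\qquad \hat\theta'/\hat E=\mathcal O(g|u|^{-n-2}),\qquad (\hat\theta'/\hat E)'=\mathcal O(g|u|^{-n-3}).
$$

The first estimate shows that the block exists. By Eqs. (7) and (8), each tail differs from $1$ by at most $Cg/(1+\mu)$.

*Inside a cluster.* For $|u|\le\rho$, Eq. (9) gives $\varphi(X(u))=\hat\varphi(u)$ and $\theta-\hat\theta=\alpha$. Cauchy's estimates give $|\alpha'|+|\alpha''|\le Cg$. For $\mu\le1$, Eq. (7) then bounds the error by $Cg$.

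For $\mu>1$, we cut $[-\rho,\rho]$ at the points where $|p|=\eta$, with $\eta$ chosen below. This leaves at most $2n+1$ intervals. A point with $|p|\le\eta$ lies within $\eta^{1/n}$ of a root of $p$. By Eq. (7), these points contribute at most $Cg\eta^{1/n}$.

On the remaining intervals $\hat E\ge\eta$, and we use Eq. (8). Its three kinds of terms are bounded as follows.

1. The boundary terms obey $|\dot\alpha|=|\alpha'|/\hat E\le Cg/\eta$.
2. The function $1/\hat E$ has at most $2n$ monotone pieces, because $\hat E^2$ is a polynomial of degree $2n$. So $\int|\ddot\alpha|\,d\varphi$, which is the total variation of $\alpha'/\hat E$, is at most $Cg/\eta$.
3. The angle $\hat\theta$ stays in $(0,\pi)$ and has at most $2n-1$ monotone pieces. The total variations of $\hat\theta$ and $\theta=\hat\theta+\alpha$ are therefore bounded, and the last term is also at most $Cg/\eta$.

The cluster thus contributes at most $Cg[\eta^{1/n}+1/(\mu\eta)]$. The choice $\eta=\mu^{-n/(n+1)}$ makes this $Cg\mu^{-1/(n+1)}$.

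Adding the three contributions gives our main result. **For every $\lambda$ in a neighborhood of $\lambda_0$, every $0<g\le g_0$ and every $\mu>0$,**

$$
\boxed{\;\big\|\,U-F(x_f)\,\hat S_J\cdots\hat S_1\,F(x_i)^\dagger\big\|\le C\,g\,(1+\mu)^{-1/(N+1)}\;} \tag{15}
$$

The same bound applies to $\sqrt P$. No relation between $g$ and $\mu$ is assumed, and the spacing of the crossings within a cluster may be arbitrarily small.

Any compact range of masses with no resonance at an endpoint is covered by finitely many such neighborhoods, so one $C$ and one $g_0$ serve for the whole range. The restriction on $g$ is also harmless. For $g_0<g\le1$ we have $E\ge g_0$ everywhere, and Eqs. (7) and (8) give Eq. (15) with no blocks.

At weak coupling an $N$-fold crossing has an amplitude of order $g\mu^{N/(N+1)}$, so the error is smaller by a factor $1/\mu$. For $N=2$, the corresponding relative error in Theorem 1 of Ref. [15] is $\mathcal O(g\mu^{2/3}+\mu^{-1/6})$.

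### E. Higher orders in $1/\mu$

No new functions are needed at higher orders. Fix an integer $M\ge1$. We show that, after shrinking $g_0$ and the neighborhood of $\lambda_0$ if necessary, the parameters $(p_j,q_j,\varphi_j)$ can be shifted by $\mathcal O(\mu^{-2})$ so that

$$
\big\|U-F_f\,\hat S_J\cdots\hat S_1\,F_i^\dagger\big\|\le C_M\,g\,\mu^{-M}\qquad\text{for }\mu\ge\mu_M . \tag{16}
$$

Here $F_{i,f}$ equal $R(\theta(x_{i,f}))[1+\mathcal O(g/\mu)]$ times a diagonal phase matrix. The constants $C_M$ and $\mu_M$ are independent of $g$ and $\lambda$. We write $h=1/\mu$.

*Near a cluster.* Define $\beta$ by $q\sin\beta=-hr'/c$. Multiplying a solution of Eq. (13) by $R(\alpha)Z(\beta)$ produces a Hamiltonian whose $\sigma_2$ coefficient is $(\mu gq\sin\beta+\alpha')/2=0$. This Hamiltonian is that of Eq. (3), written in the coordinate $u$, provided that

$$
\big[D(X)+ig\big]X'=e^{i\alpha}\big(p+h\beta'+igq\cos\beta\big). \tag{17}
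$$

Since $\beta$ is odd in $h$, Eq. (17) has the form $G(v)=h^2K$. The function $K$ is analytic in $h^2$, $g^2$, $q$, $r$ and the first two derivatives of $q$ and $r$.

Insert $v=\sum_kh^{2k}v_k$, where $v_0$ is the solution of Section II C. Each $v_k$ follows from the earlier ones by inverting $\partial_vG(v_0)$, on a slightly smaller disc to accommodate the derivatives in $K$. Only finitely many discs are needed, all of radius above $7\rho/4$. On each of them $\partial_vG(v_0)$ is close to $\mathsf L$, and so is invertible.

We truncate the series when the residual is $\mathcal O(h^{M+2})$. The two Hamiltonians then differ by $\mathcal O(h^{M+1})\sigma_3+\mathcal O(gh^{M+1})\sigma_1$. A further rotation $Z(\gamma)$ with $\gamma=\mathcal O(h^{M+1})$ removes the first term, at a cost of order $\mu g\gamma=\mathcal O(gh^M)$. Hence $W=Z(\gamma)R(\alpha)Z(\beta)$ maps model solutions to true solutions on $|u|\le3\rho/2$, with error $\mathcal O(gh^M)$.

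*Away from the clusters.* The Hamiltonian in Eq. (5) again involves only two Pauli matrices, and its mixing angle is $\mathcal O(gh)$. We diagonalize it and repeat, following Berry [20]. Each step gains a factor $h$. After $M$ steps the propagator is $F_M(x)F_M(x')^\dagger+\mathcal O(gh^M)$, where

$$
F_M=R(\theta)\,B\,Z(\mu\varphi_M),\qquad B=1+\mathcal O(gh),\qquad\varphi_M=\varphi+\mathcal O(h^2).
$$

These estimates also hold for all derivatives. In the model tails each step gains further powers of $1/|u|$. The same construction therefore gives frames $\hat F_M$ on $|u|\ge\rho$, which we normalize to approach $R(\hat\theta)Z(\mu\hat\varphi)$ at infinity.

*Matching.* Both descriptions hold on each of the two intervals $\rho\le|u|\le3\rho/2$. On each, $\mathcal T=F_M^\dagger W\hat F_M$ is therefore constant up to $\mathcal O(gh^M)$.

On these intervals $\theta$ and $\hat\theta$ lie within $\mathcal O(g)$ of the same multiple of $\pi$. So $\mathcal T_{12}$ equals $e^{i\mu(\varphi_M+\hat\varphi_M)/2}$ times a function that is $\mathcal O(g)$ together with all its derivatives. The phase has no stationary point. Averaging $\mathcal T_{12}$ against a smooth bump function and integrating by parts $M$ times shows that its nearly constant value is $\mathcal O(gh^M)$.

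To this accuracy, each $\mathcal T$ is a constant diagonal phase matrix. It equals $1+\mathcal O(h)$, because $\beta$, $\theta-\hat\theta-\alpha$ and $\mu(\varphi_M-\hat\varphi_M)$ are all $\mathcal O(h)$. Moving these matrices to the left of the product shifts each $\varphi_j$ by $\mathcal O(h^2)$ and leaves a diagonal factor, which we absorb in $F_f$. This proves Eq. (16).

### F. Isolated crossings and merging pairs

For $n=1$, Eq. (13) is the LZ model. Its known solution [4, 21] gives

$$
\hat S_j=Z(\mu\varphi_j)^\dagger\begin{pmatrix}\sqrt{1-e^{-2\pi\nu}}\,e^{-i\phi_S}&-s\,e^{-\pi\nu}\\ s\,e^{-\pi\nu}&\sqrt{1-e^{-2\pi\nu}}\,e^{i\phi_S}\end{pmatrix}Z(\mu\varphi_j), \tag{18}
$$

with $\nu=\mu g^2q_0^2/4$ and $\phi_S=\pi/4+\nu(\ln\nu-1)+\arg\Gamma(1-i\nu)$. Continuing $\varphi=\hat\varphi$ to the nearby zero $x_*$ of $E^2$ in the upper half plane gives $\varphi(x_*)=\varphi_j+i\pi\nu/\mu$. This is the Dykhne-Davis-Pechukas exponent [22].

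For $n=2$, write $p=s(u^2-\zeta_0)$ and $y=\mu^{1/3}u$. Conjugation by $\sigma_1$ removes the sign $s$, and the model becomes

$$
i\,\partial_y\psi=\Big[\tfrac12(y^2-\zeta)\,\sigma_3+(a+by)\,\sigma_1\Big]\psi, \tag{19}
$$

$$
\zeta=\mu^{2/3}\zeta_0,\qquad a=\tfrac12g\mu^{2/3}q_0,\qquad b=\tfrac12g\mu^{1/3}q_1 .
$$

These three numbers measure the distance from the critical mass, the coupling, and the asymmetry of the extremum. Let $\mathcal P(\zeta,a,b)=|\hat S_{12}|^2$ be the transition probability of this model. If the pair is the only cluster, Eq. (15) gives

$$
\Big|\sqrt P-\sqrt{\mathcal P(\zeta,a,b)}\Big|\le\vartheta_i+\vartheta_f+Cg(1+\mu)^{-1/3}. \tag{20}
$$

The angles $\vartheta=\frac12\arctan(g/|D|)$ describe ordinary nonresonant mixing at the endpoints. They drop out of the error if the factors $F$ in Eq. (15) are kept.

The function $\mathcal P$ is the same for every profile. We have no elementary expression for it, but it can be evaluated from the series $\psi=\sum_k\psi_ky^k$, where

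$$
i(k+1)\psi_{k+1}=\big(a\sigma_1-\tfrac12\zeta\sigma_3\big)\psi_k+b\,\sigma_1\psi_{k-1}+\tfrac12\sigma_3\psi_{k-2}. \tag{21}
$$

This series converges for all $y$. Stopping at $|y|=Y$ and projecting on the local eigenstates costs $\mathcal O(Y^{-4})$ at fixed parameters, with an explicit bound given by Eq. (8).

The parameters take a closed form if Eq. (10) is solved at $g=0$. Then $D(X)X'=s(u^2-\zeta_0)$, and the two crossings are $x_\pm=X(\pm\sqrt{\zeta_0})$. Integrating this equation between them fixes $\zeta_0$. Differentiating it at $x_\pm$ fixes $X'$, which equals $q$ there. We find

$$
\zeta=\Big|\frac{3\mu}{4}\int_{x_-}^{x_+}D\,dx\Big|^{2/3},\qquad a\pm b\sqrt\zeta=\frac g2\,\zeta^{1/4}\sqrt{\frac{A_\pm}{\pi}},\qquad A_\pm=\frac{2\pi\mu}{|\partial_xD(x_\pm)|}. \tag{22}
$$

The $A_\pm$ are the LZ weights of Ref. [5]. For $\zeta\le0$ the parameters are obtained by analytic continuation in the mass.

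The coefficients of $p$ and $q$ at $g=0$ differ from the exact ones by $\mathcal O(g^2)$. This changes the model propagator on $|u|\le\rho$ by $\mathcal O(\mu g^2)$, and the tail estimates still apply. For $\mu\ge1$, using Eq. (22) therefore adds at most $C\mu g^2$ to the error in Eq. (20). The closed forms thus suffice whenever $\epsilon\ll\mu^{-1/2}$. This includes the regime $\epsilon\sim\mu^{-2/3}$, where conversion at the extremum is of order one.

As a check, first-order perturbation theory in Eq. (19) gives the amplitude $\int(a+by)e^{i(y^3/3-\zeta y)}dy$, so that

$$
\mathcal P\simeq4\pi^2\big[a^2\,{\rm Ai}(-\zeta)^2+b^2\,{\rm Ai}'(-\zeta)^2\big]. \tag{23}
$$

Combined with Eq. (22), this is the uniform Airy formula of Refs. [9, 10]. At the critical mass, in the notation of Ref. [5] and with $\ell=(2/|\Phi'''|)^{1/3}$, the parameters reduce to

$$
a=\epsilon|\Delta_{A'}|\,\ell,\qquad b=-a\,\ell\Big(\frac{\omega'}{\omega}+\frac{\Phi''''}{6\Phi'''}\Big).
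$$

Using these values and linearizing $\zeta$ in the mass reproduces Eq. (21) of Ref. [5], with the square there read as a squared modulus.

## III. NON-MONOTONIC TOY POTENTIAL

The toy potential of Ref. [5] is $m_{\rm eff}^2=m_c^2(1-x^2)$ with $x=z/z_c-1$. We take $-1\le x\le1$ and define $\mu_c=m_c^2z_c/2\omega$ and $\delta^2=1-m^2/m_c^2$. Eq. (9) is solved by a linear $X$ with $\alpha=0$, so the exact parameters are

$$
\zeta=\mu_c^{2/3}\delta^2,\qquad a=\tfrac12g\,\mu_c^{2/3}(1-\delta^2),\qquad b=0. \tag{24}
$$

The only error comes from the model tails $|x|>1$. At the critical mass and for $g\le1$, $|\dot\theta|=2g|x|/(x^4+g^2)^{3/2}$ decreases along each tail from a value below $2g$, while $\theta$ changes by less than $g$. Eq. (8) gives

$$
\big\|U-F(x_f)\hat SF(x_i)^\dagger\big\|\le(4+g)\,g/\mu_c . \tag{25}
$$

The parameters of Fig. 2 of Ref. [5] correspond to $\mu_c=100$. For small $\epsilon$ the bound is then $0.08\,\epsilon$, compared with a resonant amplitude $2\pi{\rm Ai}(0)\,a\simeq48\,\epsilon$.

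The first correction to the Airy formula can also be found explicitly. Let $\phi(y)=y^3/3-\zeta y$. The Dyson series for the amplitude is $-i(aI_1-a^3I_3+\dots)$, with $I_1=2\pi{\rm Ai}(-\zeta)$ and

$$
I_3=\lim_{Y\to\infty}\int_{Y>y_1>y_2>y_3>-Y}e^{i[\phi(y_1)-\phi(y_2)+\phi(y_3)]}\,d^3y .
$$

The limit may be taken term by term. Indeed, $e^{\pm i\phi}$ has an $\mathcal O(y^{-2})$ antiderivative at each infinity, so one integration by parts gives convergence that is locally uniform in real $\zeta$ and complex $a$.

Set $t_1=y_1-y_2$, $t_2=y_2-y_3$ and $y_0=y_1-y_2+y_3$. The Jacobian is one, and the domain is $0<t_{1,2}<Y\pm y_0$. The phase becomes

$$
\phi(y_0)+t_1t_2(2y_0+t_2-t_1).
$$

Now put $t_{1,2}=\sqrt t\,e^{\mp\tau}$, again with unit Jacobian. The integral over $\tau$ tends to $\int e^{2it^{3/2}\sinh\tau}d\tau=2K_0(2t^{3/2})$. Its truncations are bounded by $C\min(1+|\ln t|,\,t^{-3/2})$, so dominated convergence applies to the $t$ integral, with a bound independent of $y_0$. The remaining $y_0$ integral is a Fourier transform in $\zeta$, and gives $2\pi{\rm Ai}(2t-\zeta)$. Therefore

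$$
\mathcal P(\zeta,a,0)=4\pi^2a^2\Big[{\rm Ai}(-\zeta)-2a^2\!\int_0^\infty\!{\rm Ai}(2t-\zeta)\,K_0(2t^{3/2})\,dt+\mathcal O(a^4)\Big]^2 . \tag{26}
$$

At $\zeta=0$ the integral is tabulated [23], and equals

$$
\frac\pi6\Big(\frac23\Big)^{3/2}\Big(\frac89\Big)^{1/6}{}_2F_1\Big(\frac23,\frac23;1;\frac19\Big)\simeq0.294 .
$$

Hence $\mathcal P\simeq4.98\,a^2\,(1-3.32\,a^2+\dots)$ at the critical mass. The expansion parameter there is $a\simeq\epsilon\mu_c^{2/3}$, which exceeds the parameter $\epsilon\mu_c^{1/2}$ of an isolated crossing. The leading-order Airy formula violates unitarity for $a\gtrsim0.45$, while Eq. (25) continues to hold.

## IV. ASTROPHYSICAL AND COSMOLOGICAL ENVIRONMENTS

### A. Neutron star magnetospheres

Far from the star, the plasma and vacuum-polarization contributions to $m_{\rm eff}^2$ fall as the third and sixth powers of the radius, with opposite signs [5]. Let $x$ be the radius in units of the critical radius $r_c$. For this asymptotic profile,

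$$
m_{\rm eff}^2=m_c^2(2x^{-3}-x^{-6}),\qquad \mu D=\mu_c\big[(x^{-3}-1)^2-\delta^2\big],
$$

where $\mu_c=m_c^2r_c/2\omega$ and $\delta$ is defined as before. The crossings lie at $x_\pm=(1\mp\delta)^{-1/3}$, and Eq. (22) gives

$$
\zeta^{3/2}=\frac{9\mu_c}{20}\Big[(3-2\delta)(1+\delta)^{2/3}-(3+2\delta)(1-\delta)^{2/3}\Big],\qquad A_\pm=\frac{\pi\mu_c(1-\delta^2)^2}{3\delta\,(1\mp\delta)^{4/3}} . \tag{27}
$$

The LZ weights diverge as $\delta\to0$, but the block parameters stay finite:

$$
a\to\tfrac12g\,(\mu_c/3)^{2/3},\qquad b/a\to2\,(9\mu_c)^{-1/3}.
$$

The same two resonances merge in axion-photon conversion [8], where the off-diagonal term $\Delta_B$ varies with position. If $\Delta_B$ is analytic and does not vanish, the coordinate defined by $\mu g\,dx=2|\Delta_B|\,dz$ restores the form of Eq. (3). Eqs. (15) and (16) therefore apply to that two-state system as well.

### B. Intergalactic medium

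Reionization creates both a minimum and a maximum in the mean photon mass, so some DP masses meet three or more crossings [5]. The redshifting of $\omega$ is absorbed in our coordinate $x$. For an analytic ionization history, Eq. (15) includes all crossings and their interference. It uses Eq. (18) for isolated crossings and Eq. (19) near either critical mass. If the two extrema merge as the ionization history is varied, the $n=3$ block applies, with error $\mathcal O(\epsilon\mu^{-1/4})$.

### C. Solar chromosphere

Chromospheric profiles are tabulated, and an interpolation of them need not be analytic. Eqs. (7) and (8) require only a twice continuously differentiable profile. One may therefore choose blocks by any prescription, such as Eq. (22), and compare the true and model angles as functions of $\varphi$. The two inequalities then bound the error of that choice by integrals with no oscillating phase.

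## V. CONCLUSION

For an analytic profile, photon-DP propagation factorizes into universal blocks, one for each cluster of level crossings. The error is proportional to $\epsilon$, decreases with the size of the system, and is uniform in the mass and in the strength of conversion. At a generic extremum, a single function of three parameters gives the resonant probability to all orders in $\epsilon$ and $1/\mu$. The LZ formula, the uniform Airy formula and the result of Ref. [5] are limiting cases.

The constants in Eqs. (15) and (16) depend on the profile, and we have evaluated the error explicitly only for the toy potential. Where the conversion probability is very small, the corrections in $\epsilon$ are also small, and the practical gain is a controlled error. We have not recomputed any observational limit. Absorption, decoherence, non-relativistic propagation and resonances at an endpoint lie outside our assumptions.
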